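\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\B{{\mathbb B}}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\CP{{\mathbb{CP}}}
\newcommand\db{\overline{\partial}}
\newcommand\ddb{\partial\overline{\partial}}

\begin{document}
\title[Extensions and resolutions of strong KT metrics]{Elementary extensions and resolutions of strong K\"ahler with torsion metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Fino and Tomassini that a complex manifold is strong KT as soon as the complement of a point is. In dimension at least three it uses only Stokes' theorem on complex $2$-planes, a convolution and a cut-off function. In dimension two the local statement behind the original proof fails, and we supply a separate argument. We also give a short proof of their theorem on strong KT resolutions of orbifolds.
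\end{abstract}
\maketitle

\section{Introduction}
Let $(M,J,g)$ be a Hermitian manifold of complex dimension $n$, with fundamental form $F$. The torsion $3$-form of its Bismut connection \cite{Bi} is closed exactly when $\ddb F=0$, and $g$ is then called \emph{strong K\"ahler with torsion} (\emph{strong KT}), or \emph{pluriclosed}. K\"ahler metrics satisfy this condition, so one may ask which constructions of K\"ahler geometry survive for the larger class.

Miyaoka \cite{Mi} showed that the existence of a K\"ahler metric is not affected by filling in a point. Fino and Tomassini stated the strong KT analogue \cite[Theorem 4.3]{FT}, which we prove in Section \ref{extension}. (Numbers of statements in \cite{FT} refer to the arXiv version.)

\smallskip
\noindent{\bf Theorem \ref{main}} {\em Let $p$ be a point of a complex manifold $M$ of dimension $n\geq2$. If $M\setminus\{p\}$ carries a strong KT metric, then so does $M$.}
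\smallskip

The proof in \cite{FT} regards $F$ as a current and extends it across $p$ by the theorem of Alessandrini and Bassanelli \cite{AB}. It then applies the support theorem for normal currents. Next it obtains an integrable potential from a theorem of Bassanelli \cite{B}, based on an argument of Siu \cite{Si}, which requires the fundamental solution of a fourth order elliptic system. Finally the potential is smoothed with a variable radius, and the result is perturbed to make it positive definite. A version for Hermitian-symplectic structures on blow-ups was later given in \cite[Proposition 4.7]{AO}.

We keep the general plan of smoothing and patching, but need none of these results. For $n\geq3$ almost every complex $2$-plane in a given direction misses $p$. Stokes' theorem on these planes shows both that $F$ is integrable and that its ordinary mollification $F_\epsilon$ is strong KT. The difference $F_\epsilon-F$ has a small potential given by an explicit formula, and cutting off this potential finishes the proof. Slicing is a familiar device in extension problems for currents (see e.g. \cite{Si,DEE}); here it is applied only to smooth forms. Our formula for the potential is a flat K\"ahler identity combined with the mean value property, and it takes the place of the Siu--Bassanelli argument.

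For $n=2$ the metric cannot in general be repaired near $p$ alone. In Section \ref{example} we show that \cite[Proposition 4.4]{FT} is false in this dimension. The theorem remains true because every complex surface is strong KT. This is due to Gauduchon \cite{Ga} in the compact case; for the non-compact case see Yin \cite{Y}. We include a short proof of both cases.

In Section \ref{orbifolds} we prove the resolution theorem \cite[Theorem 5.4]{FT}.

\smallskip
\noindent{\bf Theorem \ref{resolution}} {\em Every strong KT complex orbifold has a strong KT resolution.}
\smallskip

\noindent Orbifolds are understood as in the definition and the proof given in \cite{FT}, so their singular points are isolated; singular sets of positive dimension are not considered. As in \cite{FT}, the underlying complex manifold comes from Hironaka's theorem. We make the metric flat near each singular point, after which the usual K\"ahler gluing applies (compare the symplectic construction in \cite{CFM}). Neither theorem assumes compactness.

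\section{Extension of strong KT metrics}\label{extension}
We first fix the notation. A metric is identified with its fundamental form, and \emph{positive} means positive definite. For a real $1$-form $\eta$ we put
$$
D\eta=(d\eta)^{1,1}=\partial\eta^{0,1}+\db\eta^{1,0}.
$$
This is always a real $\ddb$-closed $(1,1)$-form. On $\C^n$ we write
$$
\partial_j=\frac{\partial}{\partial z_j},\qquad
\partial_{\bar j}=\frac{\partial}{\partial\bar z_j},\qquad
\Box=\sum_l\partial_l\partial_{\bar l},\qquad
\omega=i\ddb|z|^2 .
$$
Both $\Box$ and convolutions act on forms coefficient by coefficient. We denote by $\B(r)$ the ball $\{|z|<r\}$, and fix a smooth radial function $\chi$ with compact support in $\B(3)$ and equal to $1$ on $\B(2)$.

\begin{theorem}\label{main}
Let $p$ be a point of a complex manifold $M$ of dimension $n\geq2$. If $M\setminus\{p\}$ carries a strong KT metric, then so does $M$.
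\end{theorem}

\noindent For $n\geq3$ this will follow from a local statement.

\begin{prop}\label{local}
Let $n\geq3$ and let $F$ be a strong KT metric on $\B(5)\setminus\{0\}$. Then there is a strong KT metric $\hat F$ on $\B(5)$ such that $\hat F=F$ for $|z|>3$.
\end{prop}

\begin{proof}
Write $F=i\sum F_{j\bar k}\,dz_j\wedge d\bar z_k$. By a \emph{plane} we mean an affine complex subspace of dimension two. If a plane $P$ misses the origin, Stokes' theorem gives
\begin{equation}\label{stokes}
\int_P F\wedge i\ddb\phi=0\qquad\text{for all }\phi\in{\mathcal C}^\infty_c(P\cap\B(5)).
\end{equation}

\smallskip
\noindent{\em Step 1: $F$ is integrable near $0$.}
Taking $\phi=\chi|z|^2$ in \eqref{stokes}, we get
$$
\int_{P\cap\B(2)}F\wedge\omega=-\int_{P\cap\{2\leq|z|\leq3\}}F\wedge i\ddb(\chi|z|^2)\leq C,
$$
with $C$ independent of $P$, since $F$ is bounded on the shell. If $P$ is parallel to the $(z_j,z_k)$-plane, $j\neq k$, the left side is $4\int_{P\cap\B(2)}(F_{j\bar j}+F_{k\bar k})\,dV_P$. These planes are parametrized by $\C^{n-2}$, where $n-2\geq1$, and only one of them contains $0$. Integrating over the parameter shows that the positive function $F_{j\bar j}+F_{k\bar k}$ is integrable on $\B(2)$. As $2|F_{j\bar k}|\leq F_{j\bar j}+F_{k\bar k}$, all the coefficients of $F$ are integrable there.

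\smallskip
\noindent{\em Step 2: the mollification of $F$ is strong KT.}
Let $\rho\geq0$ be smooth and radial, with support in $\B(1)$ and integral $1$. For $0<\epsilon<\frac12$ put $\rho_\epsilon(z)=\epsilon^{-2n}\rho(z/\epsilon)$. By Step 1, $F_\epsilon=\rho_\epsilon*F$ is a smooth form on $\B(4)$. It is positive, being an average of positive forms. For any plane $P$ and any $\phi\in{\mathcal C}^\infty_c(P\cap\B(4))$, Fubini's theorem gives
$$
\int_PF_\epsilon\wedge i\ddb\phi=\int_{\C^n}\rho_\epsilon(v)\left(\int_PF(\cdot-v)\wedge i\ddb\phi\right)dv=0,
$$
because by \eqref{stokes} the inner integral vanishes unless $v$ lies in the null set $P$. Thus $\ddb F_\epsilon$ restricts to zero on every plane. In other words $\ddb F_\epsilon(u,w,\bar u,\bar w)=0$ for all $(1,0)$-vectors $u,w$. Polarizing in $u$ and then in $w$ gives $\ddb F_\epsilon=0$.

\smallskip
\noindent{\em Step 3: patching $F_\epsilon$ to $F$.}
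On $\B(5)\setminus\{0\}$ the equation $\ddb F=0$ reads
$$
\partial_l\partial_{\bar m}F_{j\bar k}
=\partial_j\partial_{\bar m}F_{l\bar k}+\partial_l\partial_{\bar k}F_{j\bar m}-\partial_j\partial_{\bar k}F_{l\bar m}.
$$
Setting $m=l$ and summing over $l$, we find
$$
\Box F_{j\bar k}=\partial_j\bar a_k+\partial_{\bar k}a_j,\qquad\text{where}\quad
a_j=\sum_l\left(\partial_lF_{j\bar l}-\tfrac12\,\partial_jF_{l\bar l}\right).
$$
That is, $\Box F=D\eta$ for the smooth real $1$-form $\eta=i\sum_j(\bar a_j\,d\bar z_j-a_j\,dz_j)$.

Let $N=-c_n|z|^{2-2n}$ be the fundamental solution of $\Box$, and put $K_\epsilon=\rho_\epsilon*N-N$. Then $\Box K_\epsilon=\rho_\epsilon-\delta_0$. The mean value property shows that $K_\epsilon$ vanishes for $|z|>\epsilon$, and $\|K_\epsilon\|_{L^1}=O(\epsilon^2)$ by scaling. On $\{1<|z|<4\}$ convolution with $K_\epsilon$ therefore involves only points where $F$ is smooth, and
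\begin{equation}\label{potential}
F_\epsilon-F=K_\epsilon*\Box F=D(K_\epsilon*\eta).
\end{equation}
Define
$$
\hat F=\begin{cases}
F_\epsilon&\text{for } |z|<2,\\
F+D\big(\chi\,(K_\epsilon*\eta)\big)&\text{for } 1<|z|<4,\\
F&\text{for } 3<|z|<5.
\end{cases}
$$
By \eqref{potential} the three expressions agree on the overlaps, and each of them is smooth, real and $\ddb$-closed. The first and the third are positive. On the remaining compact shell $\{2\leq|z|\leq3\}$ the form $K_\epsilon*\eta$ and its first derivatives are $O(\epsilon^2)$, so $\hat F=F+O(\epsilon^2)$ there. Hence $\hat F$ is positive for small $\epsilon$.
\end{proof}

\noindent On surfaces no hypothesis is needed. The following fact is known \cite{Ga,Y}, and we prove it by the standard linear elliptic theory of \cite{GT}.

\begin{prop}\label{surfaces}
Every Hermitian metric $F$ on a connected complex surface $M$ is conformal to a strong KT metric.
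\end{prop}

\begin{proof}
Define real elliptic operators by $(Lv)F^2=i\ddb v\wedge F$ and $(L^*u)F^2=i\ddb(uF)$. They are formally adjoint for the volume form $F^2$, and $L$ has no term of order zero. We need a function $u>0$ with $L^*u=0$. Recall that on a connected open set a function $u\geq0$ with $L^*u\leq0$ is either positive or identically zero, by the strong maximum principle.

Suppose that $M$ is compact. The kernel of $L$ consists of the constants, and $L$ has index zero. So $\ker L^*$ is spanned by one function $u\not\equiv0$, and the image of $L$ is $u^\perp$. If $u$ changed sign, it would be orthogonal to some smooth $f>0$. Then $f=Lv$ for some $v$, which is impossible at a maximum of $v$. Hence $u$ or $-u$ is positive.

Otherwise, exhaust $M$ by smooth connected domains $U_1\Subset U_2\Subset\cdots$. On $U_j$ the Dirichlet problem is uniquely solvable for $L$ by the maximum principle, and hence for $L^*$ by the Fredholm alternative. Choose a non-zero $f_j\geq0$ in ${\mathcal C}^\infty_c(U_j\setminus\overline{U}_{j-1})$ and solve $L^*u_j=-f_j$ with zero boundary values. For any $h\geq0$ in ${\mathcal C}^\infty_c(U_j)$, the solution of $Lv=-h$ with zero boundary values is non-negative, so
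$$
\int_{U_j}u_jh\,F^2=\int_{U_j}f_jv\,F^2\geq0 .
$$
Thus $u_j\geq0$, and therefore $u_j>0$ on $U_j$. Rescale $u_j$ to take the value $1$ at a fixed point of $U_1$. Since $L^*u_j=0$ on $U_{j-1}$, Harnack's inequality and the interior Schauder estimates give a subsequence converging smoothly on compact sets to a solution $u>0$.
\end{proof}

\noindent{\em Proof of Theorem \ref{main}.}
If $n\geq3$, take a chart centered at $p$ whose image is $\B(5)$, and replace the given metric in this chart by the metric $\hat F$ of Proposition \ref{local}. If $n=2$, apply Proposition \ref{surfaces} to any Hermitian metric on each component of $M$. \qed

\section{Resolutions of strong KT orbifolds}\label{orbifolds}
In \cite[Definition 5.1]{FT} each singular point of a complex orbifold $M$ is the only fixed point of its local group. So the singular set $S$ is discrete, and each $p\in S$ has a chart $U/G$, where $G$ is a finite linear group acting freely on $U\setminus\{0\}\subset\C^n$. A strong KT metric on $M$ is a strong KT metric on $M\setminus S$ which in each such chart lifts to a smooth $G$-invariant metric on $U$.

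\begin{definition}
A {\em strong KT resolution} of $(M,F)$ is a strong KT manifold $(\tilde M,\tilde F)$ with a proper holomorphic map $\pi:\tilde M\to M$, biholomorphic over $M\setminus S$, such that $\tilde F=\pi^*F$ outside a neighborhood of $E=\pi^{-1}(S)$.
\end{definition}

We use Hironaka's theorem in the following form \cite[Main Theorem I]{Hi}: \emph{a reduced and irreducible complex algebraic variety has a closed subscheme, supported exactly on its singular locus, whose blow-up is smooth.}

Apply it to $X=\C^n/G$, embedded in $\C^m$ by generators $g_1,\ldots,g_m$ of the ring of invariant polynomials. We obtain invariant polynomials $h_0,\ldots,h_s$, with no common zero outside the origin, such that the closure $\tilde X\subset\C^m\times\CP^s$ of the graph of $[h_0:\cdots:h_s]$ over $X\setminus\{0\}$ is smooth. The function
$$
\psi=\sum_j|g_j|^2+\log\sum_k|h_k|^2
$$
is smooth and $G$-invariant on $\C^n\setminus\{0\}$. Moreover \emph{$i\ddb\psi$ extends from $X\setminus\{0\}$ to a K\"ahler form on $\tilde X$}, namely the restriction of the sum of the Euclidean and Fubini--Study forms.

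\begin{theorem}\label{resolution}
Every strong KT complex orbifold $(M,F)$ has a strong KT resolution. The neighborhood of $E$ in which the metric is changed can be taken arbitrarily small.
\end{theorem}

\begin{proof}
Since $S$ is discrete, it suffices to work in a small chart at one point $p\in S$, leaving $F$ unchanged outside a compact subset of the chart. Choose linear coordinates with $F(0)=\omega$. Then $G\subset U(n)$, and we may take $U$ to be a ball.

\smallskip
\noindent{\em Step 1: making $F$ flat near $0$.}
We recall why $F-\omega=D\eta$ near $0$ for some real $1$-form $\eta$. By Dolbeault's lemma, $\partial F=\db\beta$ for a $(2,0)$-form $\beta$. Then $\partial\beta$ is a closed holomorphic $3$-form, so after subtracting a holomorphic $2$-form from $\beta$ we have $\partial\beta=0$. The real form $F-\omega-\beta-\bar\beta$ is now closed. It is therefore equal to some $d\eta$, and we take $(1,1)$-parts.

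The first order Taylor polynomial $\eta_1$ of $\eta$ satisfies $D\eta_1=(F-\omega)(0)=0$. Subtracting it and averaging over $G$, we may assume that $\eta$ is invariant and $\eta=O(|z|^2)$. The form
$$
F-D\big(\chi(z/\delta)\,\eta\big)
$$
is invariant and $\ddb$-closed. It equals $\omega$ on $\B(2\delta)$ and $F$ outside $\B(3\delta)$, and it differs from $F$ by $O(\delta)$. For small $\delta$ it is thus a strong KT metric. Replacing $F$ by it and dilating the coordinates, we may assume that $F=c\,\omega$ on $\B(5)$ for a constant $c>0$.

\smallskip
\noindent{\em Step 2: inserting $\tilde X$.}
Replace $\B(5)/G$ by its preimage in $\tilde X$. Take a smooth convex function $f$ on $\R$ which is constant for $t\leq1$ and equals $t$ for $t\geq4$, so that $i\ddb f(|z|^2)\geq0$. On $(\B(5)\setminus\{0\})/G$ put
$$
\tilde F=c\,i\ddb\big(f(|z|^2)+\epsilon\,\chi\psi\big),\qquad\epsilon>0 .
$$
For $|z|<1$ this closed form is $c\epsilon\,i\ddb\psi$, so it extends across $E$ as a K\"ahler form. For $0<|z|<2$ it is at least $c\epsilon\,i\ddb\psi$, which is positive. For $2\leq|z|\leq3$ it is $c\,\omega+O(\epsilon)$, which is positive if $\epsilon$ is small. For $|z|>3$ it coincides with $F$. Hence $\tilde F$, extended by $F$, is the required metric.
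\end{proof}

\begin{rem}{\rm
With $G$ trivial and with $z_1,\ldots,z_n$ in the role of both the $g_j$ and the $h_k$, the same proof applies to the blow-up of a smooth point. Together with Theorem \ref{main} this recovers \cite[Theorem 4.7]{FT}: a manifold of dimension $n\geq2$ is strong KT if and only if its blow-up at a point is.}
\end{rem}

\begin{rem}{\rm
The form used in the proof of \cite[Theorem 5.4]{FT} is $\pi^*(F+\epsilon\,\omega)$ near $E$, and in general this does not extend smoothly. On the minimal resolution of $\C^2/\{\pm1\}$, in the coordinates $t=z_1^2$ and $w=z_2/z_1$, one has $|z|^2=|t|(1+|w|^2)$, so $\pi^*\omega$ is unbounded along $E=\{t=0\}$. This is the reason for introducing $f$ and $\psi$.}
\end{rem}

\section{A $4$-dimensional example}\label{example}
We show that Proposition \ref{local} has no analogue for $n=2$. On $\C^2\setminus\{0\}$ consider the standard Hopf metric $F=|z|^{-2}\omega$. In this dimension $i\ddb u\wedge\omega=\frac12(\Box u)\,\omega^2$, and $|z|^{-2}$ is a non-zero multiple of the fundamental solution of $\Box$. So $F$ is strong KT, while
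$$
\int F\wedge i\ddb\phi=\kappa\,\phi(0)\qquad\text{for all }\phi\in{\mathcal C}^\infty_c(\C^2),
$$
with a constant $\kappa\neq0$.

Suppose that a smooth $\ddb$-closed form $\hat F$ on some ball $\B(R)$ agreed with $F$ outside a compact set $A\ni0$. Choosing $\phi\in{\mathcal C}^\infty_c(\B(R))$ equal to $1$ near $A$, we would get
$$
0=\int\hat F\wedge i\ddb\phi=\int F\wedge i\ddb\phi=\kappa,
$$
a contradiction. Thus \cite[Proposition 4.4]{FT} fails for $n=2$. The support theorem is applied there to a current of bi-dimension $(n-2,n-2)$ supported at a point, and this requires $n\geq3$. The residual mass at the origin is a known phenomenon, which underlies Ivashkovich's work on spherical shells \cite{Iv}.

\end{document}
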